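\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Net}{\mathcal{N}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Modules for infinite-dimensional string algebras]{A short proof of the decomposition of modules for infinite-dimensional string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey proved that a finitely controlled module for a string algebra is a direct sum of string modules and finite-dimensional band modules, even when the algebra is infinite-dimensional and its quiver is infinite. We give a short proof by linear algebra. The module is cut down to a finite-dimensional space at each vertex, two flags in each of these spaces are refined against each other, and the decomposition is found by solving a system of linear equations. No functorial filtrations, linear relations or extension groups are needed.
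\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field, $Q$ a finite or infinite quiver, and $\rho$ a set of paths in $Q$ of length at least two. Paths are composed like maps, so in $xy$ the head of $y$ is the tail of $x$. Following \cite{CB}, we call $\Lambda=kQ/(\rho)$ a \emph{string algebra} when the following conditions hold.
\begin{itemize}
\item[(a)] At each vertex, at most two arrows start and at most two arrows end.
\item[(b)] For each arrow $y$, at most one arrow $x$ gives a path $xy\notin\rho$, and at most one arrow $z$ gives a path $yz\notin\rho$.
\end{itemize}
Examples are $k[x,y]/(xy)$ and $k\langle x,y\rangle/(x^2,y^2)$.

All modules are left modules satisfying $M=\bigoplus_v e_vM$, where $e_v$ is the trivial path at the vertex $v$. One calls $M$ \emph{finitely controlled} if each $e_vM$ lies in some finitely generated submodule. This includes all finitely generated modules, and all modules for which the spaces $e_vM$ are finite-dimensional.

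\subsection*{Words}
The \emph{letters} are the arrows $x$, called \emph{direct}, and their formal inverses $x^{-1}$, called \emph{inverse}. Inverting a letter exchanges its head and tail. Let $I$ be $\{0,\dots,n\}$, $\N$, $-\N$ or $\Z$. A \emph{word} $C$ indexed by $I$ consists of vertices $v_i$ for $i\in I$, and letters $C_i$ with head $v_{i-1}$ and tail $v_i$ for $i-1,i\in I$. It is required that $C_{i+1}\neq C_i^{-1}$, and that no run of consecutive letters spells a path in $\rho$ or the inverse of one. The word is \emph{periodic} if $I=\Z$ and there is $n>0$ with $C_{i+n}=C_i$ for all $i$. The least such $n$ is its \emph{period}.

\subsection*{String and band modules}
A word $C$ determines a module $M(C)$ with a basis of elements $b_i\in e_{v_i}M(C)$, $i\in I$. An arrow $x$ sends $b_i$ to $b_{i-1}$ if $C_i=x$, to $b_{i+1}$ if $C_{i+1}=x^{-1}$, and to zero in all other cases. For non-periodic $C$ this is called a \emph{string module}. If $C$ has period $n$, then $Tb_i=b_{i-n}$ defines an automorphism $T$ of $M(C)$, and each $k[T,T^{-1}]$-module $V$ gives a $\Lambda$-module
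\[
M(C,V)=M(C)\otimes_{k[T,T^{-1}]}V=\bigoplus_{i=0}^{n-1}b_i\otimes V .
\]
For indecomposable $V$ this is called a \emph{band module}.

Our purpose is to give a new proof of the main result of \cite{CB}, which is Theorem~1.2 there.

\begin{thm}[Crawley-Boevey]
\label{t:main}
Let $\Lambda$ be a string algebra and $M$ a finitely controlled $\Lambda$-module. Then $M$ is a direct sum of submodules, each isomorphic to a string module or to a finite-dimensional band module.
\end{thm}

The proof has two ingredients. In \S\ref{s:nets} we decompose families of finite-dimensional spaces, each carrying two flags, with isomorphisms between some of the layers. In \S\ref{s:core} we find such a family inside $M$, which we call its core. The rest of $M$ consists of infinite rays growing freely from the core (\S\ref{s:rays}), and the strings and bands can then be read off (\S\ref{s:main}). Only elementary linear algebra and basic facts about $k[t]$-modules are assumed. The companion results of \cite{CB}, on indecomposability, uniqueness and pointwise artinian modules, are neither used nor reproved.

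For finite-dimensional modules the theorem comes from work of Gelfand and Ponomarev \cite{GP}, Ringel \cite{Ri}, and Butler and Ringel \cite{BR}, among others, using functorial filtrations. Finitely generated $k[x,y]/(xy)$-modules were treated with matrix reductions by Levy \cite{L} and by Laubenbacher and Sturmfels \cite{LS}. Bennett-Tennenhaus \cite{BT} obtained an analogue for complete gentle algebras from a classification of complexes.

The proof in \cite{CB} attaches a functor to each pair of possibly infinite words, and establishes splitting, realization and covering lemmas for these functors. This yields a submodule of the desired form, which may be proper. To reach $M$ one then needs a theorem on extensions by simple modules, applied possibly infinitely often. None of these steps occurs here. In particular no proper submodule intervenes, because our rays start from an actual basis of a free $k[t]$-module.

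We do use some earlier ideas. The problem in \S\ref{s:nets} is of a type studied by Nazarova and Roiter \cite{NR}, and the closest source is the work of Haiden, Katzarkov and Kontsevich on representations of nets \cite[\S4]{HKK}. For finitely many spaces, Theorem~\ref{t:net} is essentially their result, and the idea of proving it by refining the flags is taken from them. The polynomial action in \S\ref{s:core}, with its finiteness, is a variant of that in \cite[\S3]{CB}. Lemmas~\ref{l:twoflags} and~\ref{l:graded} are standard. What we add is the core, and the formulation by linear equations which allows infinitely many spaces.

\section{Flags and nets}
\label{s:nets}
A \emph{flag} in a finite-dimensional vector space $V$ is a strictly increasing chain of subspaces $0=F_0\subset\dots\subset F_r=V$. Its \emph{layers} are the quotients $F_i/F_{i-1}$. We consider spaces with two flags, each called \emph{opposite} to the other. Layers of different flags always count as different. A layer $F/F'$ is \emph{stable} if $F'+(F\cap G)$ is equal to $F'$ or $F$ for every member $G$ of the opposite flag.

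A decomposition of $V$ as a direct sum of non-zero subspaces, called \emph{blocks}, is \emph{adapted} if every member of either flag is a sum of blocks. In each flag a block $X$ then \emph{belongs} to exactly one layer $F/F'$, the one with $X\subseteq F$ and $X\cap F'=0$. We identify a layer with the direct sum of the blocks belonging to it.

\begin{lem}
\label{l:twoflags}
Any two flags $(F_i)$ and $(G_j)$ in $V$ have an adapted decomposition in which exactly one block belongs to each stable layer.
\end{lem}

\begin{proof}
For $i,j\ge1$ choose a complement $X_{ij}$ to $(F_{i-1}\cap G_j)+(F_i\cap G_{j-1})$ in $F_i\cap G_j$. By induction, $F_i\cap G_j$ is the sum of the $X_{ab}$ with $a\le i$ and $b\le j$. The modular law gives
\[
X_{ij}\cong\bigl(F_{i-1}+(F_i\cap G_j)\bigr)\big/\bigl(F_{i-1}+(F_i\cap G_{j-1})\bigr).
\]
Hence the dimensions of the $X_{ij}$ add up to $\dim V$, and the non-zero $X_{ij}$ form an adapted decomposition. The formula also shows that if $F_i/F_{i-1}$ is stable, then $X_{ij}\neq0$ for exactly one $j$. The other flag is symmetric.
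\end{proof}

\begin{dfn}
A \emph{net} consists of a countable family of finite-dimensional spaces $V_v$, two flags in each of them, and a set of isomorphisms between layers, called \emph{links}. The two ends of a link must be different layers, and no layer may be an end of two links.
\end{dfn}

In the language of \cite{HKK} this would be a representation of a net. The direction of a link is immaterial, and we replace links by their inverses when convenient.

\begin{thm}
\label{t:net}
The spaces of any net have adapted decompositions such that every link maps each block of its source onto a block of its target.
\end{thm}

\begin{proof}
\emph{Step 1: refining the flags.}
If a layer $L=F/F'$ is not stable, there is a member $G$ of the opposite flag such that
\[
H=F'+(F\cap G)
\]
lies strictly between $F'$ and $F$. We \emph{cut} $L$ by inserting $H$ in its flag. If $L$ is an end of a link $\varphi:L\to L'$, we also subdivide $L'$ at $\varphi(H/F')$, and replace $\varphi$ by its two \emph{pieces}, the induced isomorphisms
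\[
H/F'\to\varphi(H/F')\quad\text{and}\quad F/H\to L'/\varphi(H/F').
\]
The result is again a net.

Visit the spaces $V_v$ in a sequence in which each occurs infinitely often. At each visit, cut one layer of the visited space, unless all its layers are stable. This gives nets $\Net_0,\Net_1,\dots$, where $\Net_0$ is the given one. Since $V_v$ is finite-dimensional, its flags are eventually constant. We call these eventual flags and their layers \emph{final}. Every final layer is stable, for otherwise a later visit would produce another cut. By Lemma~\ref{l:twoflags} we can fix decompositions adapted to the final flags, with one block in each final layer. They are also adapted to the flags of every $\Net_n$.

\emph{Step 2: the equations.}
Let $\varphi:L\to L'$ be a link of some $\Net_n$. Later cuts subdivide $L$ and $L'$ in corresponding ways, so $\varphi$ induces isomorphisms from the final layers within $L$ to those within $L'$. These layers are identified with blocks, so the direct sum of the induced maps is an isomorphism $\varphi^0:L\to L'$ taking blocks onto blocks. Thus $\varphi$ is block triangular, and $\varphi^0$ is its diagonal part.

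Let $R_v$ be the space of endomorphisms of $V_v$ which preserve both final flags and induce zero on all their layers. It is closed under products and its elements are nilpotent, so $1+R_v$ is a group. A family $g=(g_v)$ with $g_v\in1+R_v$ acts on every layer of every $\Net_n$. We say that $g$ \emph{solves} the link $\varphi$ if
\begin{equation}
\label{e:solve}
\varphi\,g=g\,\varphi^0\quad\text{as maps }L\to L'.
\end{equation}
This is equivalent to solving $\varphi^{-1}$. It suffices to find $g$ solving all links of $\Net_0$, for then the images of the blocks under $g$ have the required property.

\emph{Step 3: finitely many links.}
Let $E_0$ be a finite set of links of $\Net_0$, and let $E_n$ be the set of links of $\Net_n$ into which they have been divided. For large $n$ the ends of all links in $E_n$ are final layers, so $g=1$ solves $E_n$. We show that if $E_{n+1}$ can be solved, then so can $E_n$.

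Let $g$ solve $E_{n+1}$. We may suppose that $E_{n+1}\neq E_n$, so that $\Net_{n+1}$ arises by cutting a layer $L=F/F'$ of some $V_v$ which is the source of a link $\varphi:L\to L'$ in $E_n$. Let $G$ and $H$ be as in Step~1. Write $L=Y\oplus Z$, where $Y$ is the sum of the blocks of $L$ contained in $G$, and $Z$ is the sum of its other blocks. As $F$, $F'$ and $G$ are sums of blocks, $H=F'\oplus Y$. Since $g$ solves both pieces of $\varphi$, the automorphism $(\varphi^0)^{-1}g^{-1}\varphi g$ of $L$ induces the identity on $H/F'$ and on $F/H$. Therefore
\[
g^{-1}\varphi g=\varphi^0(1+h),\quad\text{where $hY=0$ and $hZ\subseteq Y$.}
\]
Extend $h$ to $V_v$ by letting it kill all the remaining blocks. Then
\[
hV_v\subseteq G\subseteq\Ker h\quad\text{and}\quad hV_v\subseteq H\subseteq\Ker h,
\]
so $h$ preserves any flag having $G$ or $H$ as a member, and induces zero on its layers. It follows that $h\in R_v$, and that $h$ induces zero on every layer of $V_v$ in $\Net_n$ other than $L$.

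Now replace $g_v$ by $g_v(1-h)$. Among the layers of $\Net_n$, this changes the action of $g$ only on $L$. So the other links in $E_n$ remain solved, while $g^{-1}\varphi g$ becomes $\varphi^0(1+h)(1-h)=\varphi^0$. Thus $E_n$ can be solved, and by descending induction so can $E_0$.

\emph{Step 4: all links.}
Choose a basis of each $R_v$, and regard the coordinates of the elements $g_v-1$ as unknowns. The conditions \eqref{e:solve} for the links of $\Net_0$ form a system of inhomogeneous linear equations, each involving finitely many unknowns. By Step~3, every finite subsystem has a solution. Hence, in the vector space having the unknowns as a basis, sending the left-hand side of each equation to its constant right-hand side defines a linear form on the span of the left-hand sides. Any extension of this form to the whole space is a solution of the entire system.
\end{proof}

\section{The core of a module}
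\label{s:core}
From now on $M$ is a finitely controlled module for a string algebra $\Lambda=kQ/(\rho)$. If $xy$ is a path of length two which is not in $\rho$, we call $x$ the \emph{successor} of $y$ and write $x=y^+$. By (b), $y\mapsto y^+$ is an injective partial map on the set of arrows. Every arrow other than $y^+$ kills $yM$. An arrow is \emph{cyclic} if repeatedly taking successors leads back to it. By injectivity, when $y^+$ exists it is cyclic if and only if $y$ is.

\begin{lem}
\label{l:graded}
Grade $k[t]$ by $\Z/\ell\Z$, where $\ell\ge1$ and $t$ has degree one. A finitely generated torsion-free graded $k[t]$-module has a homogeneous basis.
\end{lem}

\begin{proof}
Take homogeneous generators $w_1,\dots,w_r$ with $r$ minimal. If there is a non-trivial relation $\sum f_iw_i=0$, we may pass to a homogeneous component of it. Suppose that $f_i$ and $f_j$ are non-zero, with $i\neq j$ and $d=\deg f_i-\deg f_j\ge0$, where $\deg$ is the ordinary degree of a polynomial. Replace $f_i$ by $f_i-ct^df_j$ and $w_j$ by $w_j+ct^dw_i$, choosing $c\in k$ to cancel the leading term of $f_i$. We again have homogeneous generators and a non-trivial homogeneous relation. After finitely many such steps only one coefficient is non-zero. The corresponding generator is then zero, contrary to minimality.
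\end{proof}

\begin{lem}
\label{l:free}
There are finite-dimensional subspaces $A_x\subseteq xM$, one for each arrow $x$, with the following properties.
\begin{itemize}
\item[(i)] If $x$ is not cyclic then $A_x=xM$. If $x$ is cyclic then $x^+A_x\subseteq A_{x^+}$.
\item[(ii)] Put $W_x=xM/A_x$, and make $W=\bigoplus_xW_x$ a $k[t]$-module by letting $t:W_x\to W_{x^+}$ be induced by $x^+$ for cyclic $x$. Then $W$ has a $k[t]$-basis consisting of finitely many elements from each $W_x$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x$ have tail $v$, and choose finitely many elements $m_j\in e_{u_j}M$ generating a submodule which contains $e_vM$. Then $xM$ is spanned by the elements $x_1\dots x_nm_j$, where $x_1=x$, $x_{i+1}^+=x_i$ for $i<n$, and $x_n$ has tail $u_j$. The sequence $x_1,x_2,\dots$ is determined by $x$. If $x$ is not cyclic, this sequence has no repetitions, so by (a) there are at most two possible $n$ for each $j$. Thus $xM$ is finite-dimensional.

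Now let $O$ be a cycle of the successor map, of length $\ell$. The external direct sum $\bigoplus_{x\in O}xM$ is a $\Z/\ell\Z$-graded $k[t]$-module, with $t$ acting on $xM$ as $x^+$. It is finitely generated, since $x_1\dots x_nm_j=t^{n-1}(x_nm_j)$, so its torsion submodule is finite-dimensional. This submodule is graded, because every non-zero polynomial in $t$ divides a non-zero polynomial in $t^\ell$. Let the $A_x$ for $x\in O$ be its components, and apply Lemma~\ref{l:graded} to the quotient.
\end{proof}

Fix a basis as in (ii), and let $B_x\subseteq W_x$ be the $k$-span of the basis elements lying in $W_x$. Then
\begin{equation}
\label{e:shift}
t:W_y\to W_{y^+}/B_{y^+}\quad\text{is an isomorphism for every cyclic arrow $y$.}
\end{equation}
We write $\overline{xm}$ for the class of $xm$ in $W_x$.

\begin{dfn}
The \emph{core} of $M$ is the family of spaces
\[
V_v=\{m\in e_vM:\overline{xm}\in B_x\text{ for every arrow $x$ with tail $v$}\}.
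\]
\end{dfn}

The core depends on the chosen basis, and need not be a submodule. For example, if $M=\Lambda=k[x,y]/(xy)$, we can take $B_x=kx$ and $B_y=ky$, and the core is $k1$.

\begin{lem}
\label{l:core}
Let $v$ be a vertex, and let $y$ run through the arrows with head $v$.
\begin{itemize}
\item[(i)] We have $A_y\subseteq V_v$, and the inclusions $yM\subseteq e_vM$ induce an isomorphism $\bigoplus_yW_y\to e_vM/V_v$.
\item[(ii)] $V_v$ is finite-dimensional.
\item[(iii)] If $x$ is an arrow with tail $v$, then $xV_v$ is the inverse image of $B_x$ in $xM$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The inclusion $A_y\subseteq V_v$ follows from Lemma~\ref{l:free}(i). Consider the maps
\[
\bigoplus_yW_y\longrightarrow e_vM/V_v\longrightarrow\bigoplus_xW_x/B_x,
\]
where $x$ runs through the arrows with tail $v$, and the second map is induced by $m\mapsto(\overline{xm})_x$. The second map is injective by the definition of $V_v$. Only cyclic arrows contribute to the two sums, and $y\mapsto y^+$ matches those on the left bijectively with those on the right. The composite is the direct sum of the isomorphisms \eqref{e:shift}. Hence both maps are isomorphisms.

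(ii) The space $e_vM/\sum_yyM$ is finite-dimensional, being spanned by the images of the $e_vm_j$, with $m_j$ as in the previous proof. By (i), $V_v\cap\sum_yyM=\sum_yA_y$, which is also finite-dimensional.

(iii) One inclusion holds by definition. Suppose that $m\in e_vM$ and $\overline{xm}\in B_x$. By (i) we can write $m=m'+\sum_yw_y$ with $m'\in V_v$, where each $w_y\in yM$ is either zero or outside $A_y$. If $w_y\neq0$, then $y$ is cyclic, and \eqref{e:shift} shows that $\overline{y^+m}\notin B_{y^+}$. So $y^+\neq x$, and $xw_y=0$. Thus $xm=xm'\in xV_v$.
\end{proof}

\section{Blocks and rays}
\label{s:rays}
In this section we assume that $Q$ is connected, so countable by (a). At a vertex $v$, give the incoming arrows distinct names from $y_1,y_2$, and the outgoing arrows distinct names from $x_1,x_2$. A loop receives one name of each kind. By (b) we can arrange that an incoming arrow and its successor have different subscripts, so that $x_iy_i\in\rho$ whenever both arrows exist. For $i=1,2$ there is then a chain
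\[
0\ \subseteq\ A_{y_i}\ \subseteq\ V_v\cap\Ker x_i\ \subseteq\ \{m\in V_v:x_im\in A_{x_i}\}\ \subseteq\ V_v,
\]
where a missing arrow is treated as a zero map. Omitting repeated terms gives two flags in $V_v$. We number the four successive quotients from the left, and call the non-zero ones layers of \emph{types} $1,2,3,4$.

By Lemma~\ref{l:core}(iii), the arrow $x=x_i$ induces an isomorphism from the third quotient to $A_x$, and from the fourth to $B_x$. If $A_x$ is non-zero, it is a layer of type~1 at the head of $x$, and we take the first of these isomorphisms as a link. This makes the core into a net. We decompose it into blocks as in Theorem~\ref{t:net}.

Suppose that a block $X$ belongs to the layer of type~4 associated with an arrow $x$. Then $B_x\neq0$, so $x$ is cyclic. The sequence of subspaces
\[
xX,\quad x^+xX,\quad x^{++}x^+xX,\quad\dots
\]
of $M$ will be called a \emph{ray} starting from $X$. A block may start two rays, one for each flag.

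\begin{lem}
\label{l:rays}
$M$ is the direct sum of the blocks and the terms of all the rays. Each term of a ray is mapped isomorphically onto by its predecessor, the predecessor of $xX$ being $X$.
\end{lem}

\begin{proof}
For each arrow $x$, the blocks $X$ in its layer of type~4 map isomorphically to subspaces $\overline{xX}$ whose direct sum is $B_x$. Since $W$ is free on a $k$-basis of $\bigoplus_xB_x$, we get
\[
W=\bigoplus_{(x,X)}\ \bigoplus_{n\ge0}t^n\,\overline{xX},
\]
and the natural map $X\to t^n\overline{xX}$ is bijective. This map factors through the $(n+1)$st term of the ray. That term lies in $yM$, where $y$ is the $n$th successor of $x$, and so it maps isomorphically onto the summand $t^n\overline{xX}$ of $W_y$. This proves the second assertion. It also shows that the terms associated in this way with a given arrow $y$ form a direct sum decomposition of a complement to $A_y$ in $yM$. The first assertion now follows from Lemma~\ref{l:core}(i).
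\end{proof}

We call the summands in Lemma~\ref{l:rays} \emph{nodes}. They are non-zero and finite-dimensional, and each lies in some $e_vM$. Let $\Delta$ be the quiver whose vertices are the nodes, with an arrow $X\to X'$ labelled $x$ whenever the arrow $x$ of $Q$ maps $X$ isomorphically onto $X'$.

\begin{lem}
\label{l:delta}
An arrow of $Q$ either kills a given node or maps it isomorphically onto a node. Each node meets at most two arrows of $\Delta$, counting a loop twice. Two arrows of $\Delta$ with the same head, or with the same tail, have different labels.
\end{lem}

\begin{proof}
A term of a ray lies in some $yM$. It is mapped isomorphically to the next term by $y^+$, and is killed by all other arrows.

Let $X$ be a block in $V_v$, and consider the type of its layer in the $i$th flag. For types~1 and~2 we have $x_iX=0$. For type~3, Theorem~\ref{t:net} shows that $x_i$ maps $X$ isomorphically onto a block in $A_{x_i}$, and every block in $A_{x_i}$ arises from exactly one such $X$. For type~4, $x_i$ maps $X$ isomorphically onto the first term of a ray.

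This proves the first assertion and lists all arrows of $\Delta$. A term of a ray has exactly one incoming and one outgoing arrow. At a block, the $i$th flag accounts for one incoming arrow labelled $y_i$ in type~1, no arrow in type~2, and one outgoing arrow labelled $x_i$ in types~3 and~4. The other assertions follow.
\end{proof}

\section{Proof of the main result}
\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The module $M$ is the direct sum of its restrictions to the components of $Q$, so we may assume that $Q$ is connected. By Lemmas~\ref{l:rays} and~\ref{l:delta}, the nodes in a connected component of $\Delta$ span a submodule $N$, and $M$ is the direct sum of these submodules. It suffices to treat one such $N$.

As each node meets at most two arrows, the underlying graph of the component is a finite or infinite line, or a cycle. List its nodes in order as $X_i$ ($i\in I$), where $I$ is $\{0,\dots,n\}$, $\N$ or $\Z$. For a cycle of length $r\ge1$ we go round repeatedly, so that $I=\Z$ and $X_{i+r}=X_i$. Suppose that the arrow traversed between $X_{i-1}$ and $X_i$ has label $x$. Put $C_i=x$ if it points towards $X_{i-1}$, and $C_i=x^{-1}$ otherwise. In either case the letter $C_i$ gives an isomorphism $\gamma_i:X_i\to X_{i-1}$.

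These letters form a word $C$. Indeed $C_{i+1}\neq C_i^{-1}$ by the last part of Lemma~\ref{l:delta}. No path in $\rho$, nor its inverse, can occur, since the path would act as an isomorphism between non-zero spaces. Define isomorphisms $\sigma_i:X_0\to X_i$ by $\sigma_0=1$ and $\sigma_{i-1}=\gamma_i\sigma_i$. Then
\begin{equation}
\label{e:map}
M(C)\otimes_kX_0\to N,\qquad b_i\otimes w\mapsto\sigma_i(w)
\end{equation}
is a homomorphism of $\Lambda$-modules.

If the component is a line, \eqref{e:map} is bijective, so $N$ is a direct sum of copies of $M(C)$. We must check that $C$ is not periodic. If it were, it would involve only finitely many vertices of $Q$, and the line would contain only finitely many blocks by Lemma~\ref{l:core}(ii). Both of its ends would then be rays, pointing outwards. Thus $C_i$ would be direct for $i\ll0$ and inverse for $i\gg0$, contradicting periodicity. So $M(C)$ is a string module.

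If the component is a cycle of length $r$, then $C$ is periodic, with period $n$ dividing $r$. Let $Y_i$ be the sum of the nodes $X_j$ with $j\equiv i\pmod n$, so that $N=Y_0\oplus\dots\oplus Y_{n-1}$. The $\gamma_j$ combine to give isomorphisms $Y_i\to Y_{i-1}$, which are induced by $C_i$ and depend only on $i$ modulo $n$. Define the $\sigma_i$ and the map \eqref{e:map} as before, with the $Y_i$ in place of the $X_i$, and let $T$ act on $V=Y_0$ as $\sigma_{-n}$. Then $\sigma_{i-n}=\sigma_iT$ for all $i$, so \eqref{e:map} induces a homomorphism $M(C,V)\to N$. It maps $b_i\otimes V$ isomorphically onto $Y_i$, and is therefore bijective. Finally, $V$ is finite-dimensional, so it is a finite direct sum of indecomposable $k[T,T^{-1}]$-modules. Hence $N$ is a direct sum of finite-dimensional band modules.
\end{proof}

\end{document}
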